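\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\GA}{GA}
\DeclareMathOperator{\Sol}{Sol}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}
\title[Algebraic periods of the \'{A}lvarez class]{Algebraic periods of the \'{A}lvarez class of Riemannian foliations with solvable structure Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every period of the \'{A}lvarez class of a Riemannian foliation on a closed manifold is the logarithm of an algebraic number if the structure Lie algebra is solvable and unimodular. If it is solvable and not unimodular, at least one nonzero period has this form. A semisimple direct summand is allowed in both cases. As an application, geometric tautness is invariant under deformation if the fundamental group of the manifold contains no nonabelian free group, or if the codimension is at most $3$.
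\end{abstract}
\maketitle

\section{Introduction}

Let $\mathcal{F}$ be a Riemannian foliation on a closed manifold $M$; closed manifolds are assumed connected throughout. One calls $\mathcal{F}$ geometrically taut, or simply taut, when its leaves are minimal for some bundle-like metric. Masa~\cite{Mas} detected this property in the top basic cohomology, and \'{A}lvarez L\'{o}pez~\cite{Alv} proved that the only obstruction to it is a class $[\kappa_b]$ in $H^1(M;\mathbb{R})$, the \'{A}lvarez class. Nozawa~\cite{Noz1} showed that the periods of $[\kappa_b]$ are logarithms of algebraic numbers when the structure Lie algebra $\mathfrak{g}$ is nilpotent. In~\cite{Noz2} he obtained logarithms of algebraic integers under the weaker assumption that the Lie foliation on a leaf closure in the transverse frame bundle has polycyclic holonomy group. Both proofs use only this group and its automorphisms. For solvable $\mathfrak{g}$, Meigniez~\cite{Mei} constructed foliations whose holonomy groups are not polycyclic, and these groups can have automorphisms with transcendental determinant. In this paper, we treat arbitrary solvable structure Lie algebras, with no assumption on the holonomy group.

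We work under the following condition, in which either summand may be zero:
\begin{equation}\label{S}
\text{$\mathfrak{g}$ is the direct sum of a solvable ideal and a semisimple ideal.}\tag{S}
\end{equation}
Let $\mathbb{L}$ be the countable $\mathbb{Q}$-vector space of logarithms of positive algebraic numbers. Let $N$ be a leaf closure of the lift of $\mathcal{F}$ to the transverse orthonormal frame bundle, and let $\Lambda\subset\mathbb{R}$ be the group of periods of $[\kappa_b]$ along the projections of loops in $N$. We have $\Lambda=0$ if and only if $\mathfrak{g}$ is unimodular (see Section 2). Our main theorem reads as follows:

\begin{thm}\label{main}
Let $\mathcal{F}$ be a Riemannian foliation on a closed manifold $M$ whose structure Lie algebra $\mathfrak{g}$ satisfies~\eqref{S}.
\begin{enumerate}
\item Every period of $[\kappa_b]$ belongs to $\mathbb{L}+\mathbb{Q}\Lambda$. In particular, if $\mathfrak{g}$ is unimodular, then $e^{\int_{\gamma}[\kappa_b]}$ is algebraic for all $\gamma$ in $\pi_1(M)$.
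\item If $\mathfrak{g}$ is not unimodular, then $\Lambda\cap\mathbb{L}\neq 0$.
\end{enumerate}
\end{thm}
\noindent
For the proof, we decompose $[\kappa_b]$ into the dilation classes of transversely hyperbolic foliations in Section 2, and we control those classes by the homology of a metabelian covering in Section 3. Unimodularity cannot be dropped from the second assertion of (1) (see Section 5).

The two parts of Theorem~\ref{main} together give an arithmetic criterion for tautness:

\begin{cor}\label{criterion}
Under~\eqref{S}, $\mathcal{F}$ fails to be taut if and only if $e^{\int_{\gamma}[\kappa_b]}$ is an algebraic number different from $1$ for some $\gamma$ in $\pi_1(M)$.
\end{cor}

We turn to deformations. As in~\cite{Noz3}, a smooth family of Riemannian foliations includes a smooth family of transverse metrics. Nozawa proved that $[\kappa_b]$ is continuous in such a family~\cite[Theorem 1]{Noz3} and asked whether tautness is invariant under deformation~\cite[Question 5]{Noz3}. He answered this when $\pi_1(M)$ is polycyclic or the foliations have polynomial growth, by showing that $[\kappa_b]$ is constant. In Meigniez's solvable examples $[\kappa_b]$ does vary. In Section 4 we show that it nevertheless cannot reach zero:

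\begin{thm}\label{deform}
Let $\{\mathcal{F}^t\}$ be a smooth family of Riemannian foliations on a closed manifold over an open interval. Assume~\eqref{S} for every member which is not taut. Then either all members are taut or none is. If, in addition, all the structure Lie algebras are unimodular, then the \'{A}lvarez class does not depend on $t$.
\end{thm}

The hypothesis is automatic in the following two cases, the first of which includes all amenable fundamental groups:

\begin{cor}\label{free}
Tautness of Riemannian foliations of codimension $q$ on a closed manifold $M$ is invariant under deformation if one of the following holds:
\begin{enumerate}
\item $\pi_1(M)$ contains no nonabelian free group.
\item $q\leq 3$.
\end{enumerate}
\end{cor}

We do not know whether~\eqref{S} can be removed, so Nozawa's question is not settled here when a Levi factor acts nontrivially on the radical. Nor do we know whether the algebraic numbers in the unimodular case of Theorem~\ref{main} are algebraic integers, as they are in the situation of~\cite{Noz2}.

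Several ingredients have precedents. Pulling back the basic fibration to a circle comes from~\cite{Noz1}, and a coarsening of the basic fibration at a limit parameter is used in~\cite{Noz3}. Attaching a subgroup to a prime ideal of an abelian group ring goes back to Bergman~\cite{Ber} and Roseblade~\cite{Ros}. Pushing chains along a nonsingular closed form is familiar from Novikov homology and from~\cite{BNS}. The additional step here is Lemma~\ref{cramer}, which compares an exponentially long push with the polynomial growth of the maximal abelian covering.

\section{Decomposition of \'{A}lvarez classes in terms of hyperbolic characters}

We begin with the facts needed from Molino's theory~\cite{Mol}. Let $P$ be a component of the transverse orthonormal frame bundle of $(M,\mathcal{F})$ and $\mathcal{F}^1$ the lifted foliation. The leaf closures of $\mathcal{F}^1$ are the fibers of the basic fibration $p\colon P\longrightarrow W$, and each fiber $N$ carries a Lie foliation with dense leaves and Lie algebra $\mathfrak{g}$. The commuting sheaf $\mathcal{C}$ is a locally constant sheaf of Lie algebras of transverse fields on $P$ with stalk $\mathfrak{g}$. Evaluation identifies $\mathcal{C}_x$ with $T_xN/T_x\mathcal{F}^1$. On the universal covering of $N$, the developing map identifies the sections of $\mathcal{C}$ with the right invariant vector fields. The fibration $p$ is locally trivialized by flows of foliate vector fields, and these flows preserve the local sections of $\mathcal{C}$.

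Let $m$ denote the monodromy of $\mathcal{C}$. By a theorem of \'{A}lvarez L\'{o}pez~\cite{Alv2} (see also~\cite[Section 3]{Noz2}), the pullback of $[\kappa_b]$ to $P$ satisfies
\begin{equation}\label{det}
\int_{\gamma}[\kappa_b]=\pm\log|\det m(\gamma)|
\end{equation}
for $\gamma$ in $\pi_1(P)$, with a sign depending only on conventions. Since $m(\pi_1(N))$ is dense in the adjoint group of $\mathfrak{g}$, we have $\Lambda=0$ exactly when $\mathfrak{g}$ is unimodular.

Let $X$ be a closed manifold with universal covering $\tilde{X}$. We call a homomorphism $\chi\colon\pi_1(X)\longrightarrow\mathbb{C}^{*}$ a \emph{hyperbolic character} if, for $V=\mathbb{R}$ or $V=\mathbb{C}$, there are a submersion $(h,b)\colon\tilde{X}\longrightarrow\mathbb{R}\times V$ and a map $\tau\colon\pi_1(X)\longrightarrow V$ such that
\begin{equation}\label{hyp}
h(\gamma x)=h(x)+\log|\chi(\gamma)|,\qquad b(\gamma x)=\chi(\gamma)b(x)+\tau(\gamma).
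\end{equation}
Thus $(b,e^{h})$ is the developing map of a foliation modeled on a hyperbolic upper half space, whose holonomy fixes $\infty$.

By a nilmanifold we mean the quotient of a simply connected nilpotent Lie group by a lattice; a point is allowed. Given a nilmanifold $Y$ and a smooth map $Y\longrightarrow W$, we write $X\longrightarrow Y$ for the pullback of $p$ and $j\colon X\longrightarrow M$ for the natural map. The aim of this section is the following proposition:

\begin{prop}\label{decomp}
Assume~\eqref{S} and put $l=\dim\mathfrak{g}$. There is a constant $c(l)$ such that, after $Y$ is replaced by a connected covering of degree at most $c(l)$, we have
\begin{equation}
\int_{\gamma}j^{*}[\kappa_b]=\pm\sum_{i=1}^{k}\log|\chi_i(\gamma)|\qquad(\gamma\in\pi_1(X))
\end{equation}
for some hyperbolic characters $\chi_1,\dots,\chi_k$ of $X$, not necessarily distinct, with $0\leq k\leq c(l)$. If $\mathfrak{g}$ is not unimodular, then $j^{*}[\kappa_b]$ is represented by a nowhere vanishing closed $1$-form.
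\end{prop}

Put $\Pi=\pi_1(X)$ and $\Delta=\pi_1(N)$. As $Y$ is aspherical, $\Delta$ is a normal subgroup of $\Pi$ with nilpotent quotient $\pi_1(Y)$, and the fibers of $\tilde{X}\longrightarrow\tilde{Y}$ are universal coverings of $N$. Let $\mathfrak{r}$ be the quotient of $\mathfrak{g}$ by its semisimple summand and $G$ the simply connected Lie group of $\mathfrak{r}$. An automorphism of $\mathfrak{g}$ preserves the semisimple summand and its Killing form. Hence~\eqref{det} remains valid for the induced monodromy $\Pi\longrightarrow\Aut(\mathfrak{r})=\Aut(G)$, which we denote by $m$ in the rest of this section.

The maps $T_xN\longrightarrow T_xN/T_x\mathcal{F}^1\cong\mathcal{C}_x$ define an $\mathfrak{r}$-valued $1$-form $\theta$ along the fibers of $\tilde{X}\longrightarrow\tilde{Y}$. It is surjective at each point and satisfies $\gamma^{*}\theta=m(\gamma)\theta$. On each fiber we have $\theta=dD\cdot D^{-1}$ for a map $D$ to $G$, unique up to right translation, which we call a developing map. For $\delta$ in $\Delta$ we have $D(\delta x)=\hol(\delta)D(x)$ and $m(\delta)=\Ad\hol(\delta)$. The homomorphism $\hol\colon\Delta\longrightarrow G$ has dense image. It is the same for all fibers, because the local trivializations above preserve $\theta$.

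\begin{lem}\label{section}
Let $\rho$ and $I$ be affine actions of $\Pi$ and $G$ on a finite dimensional real affine space, with $I$ smooth. Assume that $\rho(\gamma)I(g)\rho(\gamma)^{-1}=I(m(\gamma)g)$ for all $\gamma$ and $g$, and that $\rho=I\circ\hol$ on $\Delta$. Then there is a smooth $\rho$-equivariant map from $\tilde{X}$ to this space which has the form $x\longmapsto I(D(x))v$ on each fiber.
\end{lem}

\begin{proof}
On a fiber, the maps $b$ of this form are the solutions of $db=I_{*}(\theta)(b)$. They form an affine space, and these spaces form a smooth affine bundle over $\tilde{Y}$. If $D$ is a developing map on a fiber, then $m(\gamma)\circ D\circ\gamma^{-1}$ is one on its image under $\gamma$. Hence $b\longmapsto\rho(\gamma)\circ b\circ\gamma^{-1}$ is an action of $\Pi$ on the bundle, and $\Delta$ acts trivially. The quotient is an affine bundle over $Y$, and any smooth section of it gives the required map.
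\end{proof}

\begin{proof}[Proof of Proposition~\ref{decomp}]
Apply Lemma~\ref{section} to the translations of $\mathbb{R}$ by $\log|\det m(\gamma)|$ and $\log\det\Ad g$. The differential of the resulting function descends to $X$, represents $\pm j^{*}[\kappa_b]$, and equals $\tr\ad\theta$ along the fibers. This proves the last assertion.

The group $m(\Pi)$ is solvable. By Mal'cev's theorem~\cite[Chapter 3]{Weh}, there is a complete flag of $\mathfrak{r}\otimes\mathbb{C}$ whose stabilizer $\Pi'$ in $\Pi$ has index bounded in terms of $l$. Since $G$ is connected, $\hol(\Pi'\cap\Delta)$ is still dense in $G$. So $\Ad G$ preserves the flag, and $\Pi'$ contains $\Delta$. Passing to a covering of $Y$, we assume that $\Pi'=\Pi$. By the weights on an invariant subquotient of $\mathfrak{r}$ we mean the diagonal characters of $\Pi$ on its complexification.

Recall that the cohomology of a nilpotent group with coefficients in a nontrivial real or complex character vanishes in all degrees. The same is true for nilpotent Lie algebras~\cite{Dix}. In particular, a triangular representation with nilpotent image is the direct sum of its generalized weight spaces, so each of its weights occurs on a quotient of dimension $1$.

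Let $\mathfrak{n}$ be the intersection of the lower central series of $\mathfrak{r}$. Then $[\mathfrak{r},\mathfrak{n}]=\mathfrak{n}$, and both $\mathfrak{n}$ and $\mathfrak{r}/\mathfrak{n}$ are nilpotent. Put $\mathfrak{a}=(\mathfrak{n}/[\mathfrak{n},\mathfrak{n}])\otimes\mathbb{C}$. We say that a character of $\Pi$ has type I or type II if it occurs on a $1$-dimensional quotient of $(\mathfrak{r}/[\mathfrak{r},\mathfrak{r}])\otimes\mathbb{C}$ or of $\mathfrak{a}$, respectively.

We first show that $\det m$ is a product of characters of these types, whose number is bounded in terms of $l$. By taking iterated brackets, each weight on $\mathfrak{r}/\mathfrak{n}$ is a product of at most $l$ weights on $\mathfrak{r}/[\mathfrak{r},\mathfrak{r}]$. These have type I, since $\Delta$ acts trivially there. Likewise each weight on $\mathfrak{n}$ is a product of at most $l$ weights on $\mathfrak{a}$. Let $\mathfrak{a}=\bigoplus\mathfrak{a}_{\lambda}$ be the generalized weight decomposition under the nilpotent algebra $\mathfrak{r}/\mathfrak{n}$. Each $\lambda$ is a diagonal entry of $\ad$ for our flag, so $\lambda\circ m(\gamma)=\lambda$. Therefore $\Pi$ preserves the finite filtration defined by
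\[
\mathfrak{a}_{\lambda}^{0}=\mathfrak{a}_{\lambda},\qquad \mathfrak{a}_{\lambda}^{i+1}=\sum_{\xi\in\mathfrak{r}}(\ad\xi-\lambda(\xi))\,\mathfrak{a}_{\lambda}^{i},
\]
and $\mathfrak{a}_{\lambda}^{i+1}/\mathfrak{a}_{\lambda}^{i+2}$ is an equivariant quotient of $(\mathfrak{r}/\mathfrak{n})\otimes(\mathfrak{a}_{\lambda}^{i}/\mathfrak{a}_{\lambda}^{i+1})$. On $\mathfrak{a}_{\lambda}^{0}/\mathfrak{a}_{\lambda}^{1}$ the group $\Delta$ acts by scalars, so $\Pi$ has nilpotent image and all weights have type II. This proves the assertion on $\det m$.

Unitary characters do not contribute to~\eqref{det}. It remains to show that a nonunitary character $\chi$ of type I or II is hyperbolic. Let $V$ be the image of $\mathfrak{r}$, respectively $\mathfrak{n}$, in the corresponding complex line. We identify $V$ with $\mathbb{R}$ or $\mathbb{C}$, on which $\Pi$ acts by $\chi$.

Suppose that $\chi$ has type I. The projection $\mathfrak{r}\longrightarrow V$ integrates to an action $I$ of $G$ on $V$ by translations. Since $\hol(\gamma\delta\gamma^{-1})=m(\gamma)\hol(\delta)$, the homomorphism $I\circ\hol\colon\Delta\longrightarrow V$ is $\Pi$-equivariant. As $H^2(\pi_1(Y);V)=0$, the inflation-restriction sequence extends it to a cocycle on $\Pi$, that is, to an affine action $\rho$ with linear part $\chi$. Lemma~\ref{section} gives an equivariant map $b\colon\tilde{X}\longrightarrow V$ which is a submersion on each fiber.

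Suppose that $\chi$ has type II. The kernel $\mathfrak{k}$ of $\mathfrak{n}\longrightarrow V$ is invariant under $\Ad\hol(\Delta)$ and hence is an ideal of $\mathfrak{r}$. In the extension
\[
0\longrightarrow V\longrightarrow\mathfrak{r}/\mathfrak{k}\longrightarrow\mathfrak{r}/\mathfrak{n}\longrightarrow 0,
\]
the quotient acts on $V$ by a scalar character $\lambda$, which is nonzero because $[\mathfrak{r},\mathfrak{n}]=\mathfrak{n}$. Thus $H^{i}(\mathfrak{r}/\mathfrak{n};V)=0$ for $i=0,1,2$. It follows that subalgebras complementary to $V$ exist and that $V$ acts simply transitively on them by $\exp\ad$. They therefore form an affine space over $V$. On this space $m$ and $\Ad$ induce affine actions $\rho$ and $I$ as in Lemma~\ref{section}, and the linear part of $\rho$ is $\chi$. After choosing an origin, we obtain an equivariant map $b\colon\tilde{X}\longrightarrow V$. Since $\exp\mathfrak{n}$ acts by all translations, $db$ maps $\theta^{-1}(\mathfrak{n})$ onto $V$ at every point.

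Finally we construct $h$. If $|\chi|$ is trivial on $\Delta$, then $\log|\chi|$ is a nonzero element of $H^1(Y;\mathbb{R})$. On a nilmanifold such a class is represented by an invariant closed form, which vanishes nowhere. Let $h$ be the pullback of a primitive of this form on $\tilde{Y}$. Then $(h,b)$ is a submersion, because $b$ is one on each fiber. If $|\chi|$ is nontrivial on $\Delta$, then $\chi$ has type II and $\re\lambda\neq 0$. Lemma~\ref{section}, applied to translations of $\mathbb{R}$, gives $h$ satisfying~\eqref{hyp} with $dh=\re\lambda(\theta)$ along the fibers. This form is nowhere zero and vanishes on $\theta^{-1}(\mathfrak{n})$, so $(h,b)$ is again a submersion.
\end{proof}

\section{Application of the homology of metabelian coverings}

In view of Proposition~\ref{decomp}, Theorem~\ref{main} reduces to the following statement about an arbitrary closed manifold. For Theorem~\ref{deform} it will be important that $S$ and $\mathcal{E}$ are chosen before any foliation is given.

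\begin{prop}\label{finite}
For every closed manifold $X$, there are a subgroup $S$ of $H_1(X;\mathbb{Z})$ and a finite set $\mathcal{E}$ of homomorphisms $S\longrightarrow\overline{\mathbb{Q}}{}^{*}\subset\mathbb{C}^{*}$ with the following properties:
\begin{enumerate}
\item Every nowhere vanishing closed $1$-form on $X$ has a nonzero period on $S$.
\item The restriction to $S$ of every hyperbolic character of $X$ belongs to $\mathcal{E}$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main} from Proposition~\ref{finite}]
For $X$ as in the conclusion of Proposition~\ref{decomp}, the periods of $j^{*}[\kappa_b]$ on $S$ belong to $\mathbb{L}$.

The image of $\pi_1(P)$ in $\pi_1(M)$ has index at most $2$, so it suffices to prove (1) for a smooth loop $\gamma$ in $P$. Take $Y=S^1$ with the map $p\circ\gamma$. The pullback to $X$ of the angular form vanishes nowhere, so $S$ has an element of nonzero degree over $S^1$. Its image in $H_1(P;\mathbb{Z})$ is $n[\gamma]+\delta$, where $n\neq 0$ and $\delta$ comes from $N$. Hence $n\int_{\gamma}[\kappa_b]$ belongs to $\mathbb{L}+\Lambda$.

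For (2), let $Y$ be a point, so that $X=N$. Then $j^{*}[\kappa_b]$ is represented by a nowhere vanishing closed form, and so it has a nonzero period on $S$.
\end{proof}

We set up the proof of Proposition~\ref{finite}. Put $Q=H_1(X;\mathbb{Z})$, and let $A$ be the abelianization of the commutator subgroup of $\pi_1(X)$, taken modulo torsion. Then $\pi_1(X)$ has a quotient $\Gamma$ with an exact sequence
\[
1\longrightarrow A\longrightarrow\Gamma\longrightarrow Q\longrightarrow 1.
\]
Let $\hat{X}$ be the corresponding covering. Lift a smooth triangulation of $X$ to $\hat{X}$, let $C$ be the simplicial chain complex of $\hat{X}$ with complex coefficients, and put $H=H_{*}(C)$. Then $C$ consists of finitely generated free $\mathbb{C}[\Gamma]$-modules. In particular it consists of free modules over the commutative ring $R=\mathbb{C}[A]$.

The ring $R$ need not be Noetherian, so we work with the finitely generated subgroups $B$ of $A$. The ring $\mathbb{C}[B]$ is the coordinate ring of the torus $T_B=\Hom(B,\mathbb{C}^{*})$, and $R$ is free over it. For $B\subset B'$ the map $T_{B'}\longrightarrow T_B$ is smooth and surjective. For an ideal $J$ of $R$, let $Z_B(J)\subset T_B$ be the zero set of $J\cap\mathbb{C}[B]$. Its codimension is nondecreasing in $B$, and we put
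\[
\codim J=\sup_B\codim Z_B(J),
\]
where the empty set has infinite codimension. A product of two ideals of codimension at least $k$ has codimension at least $k$. Such an ideal contains a finitely generated ideal of codimension at least $k$. If it is proper, it also contains an $R$-regular sequence of length $k$, because $\mathbb{C}[B]$ is Cohen--Macaulay.

Let $e$ be the minimum of $\codim\Ann_R(y)$ over the nonzero elements $y$ of $H$; note that $H_0\neq 0$. Let $\mathcal{P}$ be the set of prime ideals $\mathfrak{p}$ of $R$ with $\codim\mathfrak{p}=e$ and $H_{\mathfrak{p}}\neq 0$. This set is invariant under conjugation by $\Gamma$. We write $k(\mathfrak{p})$ for the fraction field of $R/\mathfrak{p}$. The next lemma is a version of the usual depth argument for free complexes.

\begin{lem}\label{support}
The number $e$ is finite and $\mathcal{P}$ is nonempty. For $\mathfrak{p}$ in $\mathcal{P}$, the complex $C\otimes_R k(\mathfrak{p})$ is not acyclic.
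\end{lem}

\begin{proof}
Let $K(x)$ be the Koszul complex of a sequence $x=(x_1,\dots,x_k)$. If $H_i(F)$ is the highest nonzero homology of a bounded complex $F$, then
\begin{equation}\label{koszul}
H_{i+k}(K(x)\otimes F)\cong\{y\in H_i(F)\mid x_1y=\dots=x_ky=0\}.
\end{equation}
Take $F=C$ and a regular sequence $x$ annihilating a nonzero element of $H_i$. Then $K(x)\otimes C$ has the homology of $C/(x)C$, so $i+k\leq\dim X$. Hence $e\leq\dim X$.

Choose $y$ such that $J=\Ann_R(y)$ has codimension $e$. For all large $B$, the components of $Z_B(J)$ of codimension $e$ form a nonempty finite set. The closure of the image of such a component under $T_{B'}\longrightarrow T_B$ is again such a component. An element of the inverse limit of these finite sets is a prime $\mathfrak{p}\supset J$ of codimension $e$. It belongs to $\mathcal{P}$.

Now let $\mathfrak{p}$ be any element of $\mathcal{P}$. Choose $B$ with $\codim Z_B(\mathfrak{p})=e$, and choose $x_1,\dots,x_e$ in $\mathfrak{p}\cap\mathbb{C}[B]$ forming a regular system of parameters at the generic point of $Z_B(\mathfrak{p})$. By smoothness they also form one at the generic point of $Z_{B'}(\mathfrak{p})$ for every $B'\supset B$. Thus $x$ is a regular sequence generating the maximal ideal of $R_{\mathfrak{p}}$, and $C\otimes_R k(\mathfrak{p})$ has the homology of $K(x)\otimes C_{\mathfrak{p}}$. The local rings at these generic points have dimension $e$, and all annihilators of elements of $H$ have codimension at least $e$. So every element of $H_{\mathfrak{p}}$ is killed by a power of $(x)$. Hence the right hand side of~\eqref{koszul} is nonzero for $F=C_{\mathfrak{p}}$.
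\end{proof}

We attach a finite dimensional subspace $L(\mathfrak{p})$ of $A\otimes\mathbb{Q}$ to each $\mathfrak{p}$ in $\mathcal{P}$. Choose $B$ with $\codim Z_B(\mathfrak{p})=e$, and let $U_B$ be the identity component of the stabilizer of $Z_B(\mathfrak{p})$ under the translations of $T_B$. Let $L(\mathfrak{p})$ be the span of the elements of $B$ which are trivial as characters of $U_B$. For $B'\supset B$, the variety $Z_{B'}(\mathfrak{p})$ is a component of the preimage of $Z_B(\mathfrak{p})$ and dominates $Z_B(\mathfrak{p})$. Hence $U_{B'}$ is the identity component of the preimage of $U_B$, and $L(\mathfrak{p})$ does not depend on $B$. The map $\mathfrak{p}\longmapsto L(\mathfrak{p})$ is $\Gamma$-equivariant.

A homomorphism $\varphi\colon A\longrightarrow\mathbb{R}$ defines an $\mathbb{R}$-grading of $R$ in which $a\in A$ has degree $\varphi(a)$. If $\varphi$ vanishes on $L(\mathfrak{p})$, then $e^{s\varphi}$ belongs to $U_B$ for all real $s$ and all large $B$. Therefore
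\begin{equation}\label{homog}
\text{$\mathfrak{p}$ is homogeneous for this grading whenever $\varphi$ vanishes on $L(\mathfrak{p})$.}
\end{equation}

\begin{lem}\label{orbits}
Let $\Gamma'$ be a subgroup of $\Gamma$ containing $A$. Suppose that $H$ is isomorphic, as a graded $R$-module, to the homology of a complex of finitely generated free $\mathbb{C}[\Gamma']$-modules in nonnegative degrees. Then $\{L(\mathfrak{p})\mid\mathfrak{p}\in\mathcal{P}\}$ consists of finitely many $\Gamma'$-orbits.
\end{lem}

\begin{proof}
Call an $R$-module small if the annihilator of each element has codimension at least $e$. Smallness passes to submodules, quotients, extensions and direct sums. We claim the following: if $F$ is a complex of finitely generated free $\mathbb{C}[\Gamma']$-modules in nonnegative degrees with small homology, then for each $i$ there is an ideal $J$ with $\codim J\geq e$ such that every prime in the support of $H_i(F)$ contains a $\Gamma'$-conjugate of $J$.

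Suppose that $H_n(F)=0$ for $n<i_0$. We argue by descending induction on $i_0$, the case $i_0>i$ being trivial. The cycles of degree $i_0$ form a direct summand of $F_{i_0}$, so finitely many of them generate $H_{i_0}(F)$ over $\mathbb{C}[\Gamma']$. Let $E_{i_0}$ be the free $R$-module on these cycles, and put $E_n=0$ for $n<i_0$.

We extend this to a complex $E$ of finitely generated free $R$-modules with an $R$-linear chain map $f\colon E\longrightarrow F$. Suppose that both are defined up to degree $n$, and let $K_n$ be the kernel of $E_n\longrightarrow E_{n-1}$. It is finitely generated, since the matrix of this map has entries in some Noetherian ring $\mathbb{C}[B]$, over which $R$ is flat. So the image of $K_n$ in $H_n(F)$ is killed by a finitely generated ideal $J_n$ of codimension at least $e$. Let $E_{n+1}$ be a finitely generated free module mapping onto $J_nK_n$. As $f(J_nK_n)$ consists of boundaries, $f$ extends to $E_{n+1}$. By construction $J_n$ kills $H_n(E)$.

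Put $E'=\mathbb{C}[\Gamma']\otimes_R E$. Then $H_n(E')$ is a direct sum of $R$-modules, each killed by a conjugate of $J_n$. The mapping cone $F'$ of $E'\longrightarrow F$ satisfies the hypotheses of the claim, and $H_n(F')=0$ for $n\leq i_0$. Let $J'$ be the ideal given by induction for $H_i(F')$. The exact sequence $H_i(E')\longrightarrow H_i(F)\longrightarrow H_i(F')$ shows that $J=J_iJ'$ has the required property. This proves the claim.

Since $H$ lives in finitely many degrees, there is one ideal $J$ of codimension at least $e$ such that each element of $\mathcal{P}$ has a $\Gamma'$-conjugate containing $J$. Fix $B$ with $\codim Z_B(J)\geq e$. If $\mathfrak{p}\in\mathcal{P}$ contains $J$, then $Z_B(\mathfrak{p})$ has codimension $e$ and is one of the finitely many components of $Z_B(J)$. This component determines $L(\mathfrak{p})$.
\end{proof}

Now let $\chi$ be a hyperbolic character, with $h$, $b$ and $\tau$ as in~\eqref{hyp}. Commutators act on $\mathbb{R}\times V$ by translations of $V$. Hence $h$ and $b$ descend to $\hat{X}$, and $\tau$ defines a homomorphism $A\longrightarrow V$ with
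\begin{equation}\label{eigen}
\tau(\gamma a\gamma^{-1})=\chi(\gamma)\tau(a)\qquad(\gamma\in\Gamma,\ a\in A).
\end{equation}

\begin{lem}\label{cramer}
If a prime ideal $\mathfrak{p}$ of $R$ is homogeneous for the grading defined by $\varphi=\re\tau$, then $C\otimes_R k(\mathfrak{p})$ is acyclic.
\end{lem}

\begin{proof}
Lift a Riemannian metric of $X$ to $\hat{X}$. The form $(dh,e^{-h}db)$ is surjective at each point. It is invariant under $A$, and invariant under $\Gamma$ up to linear isometries of $V$. By compactness of $X$, both this form and its right inverse with values orthogonal to its kernel are bounded. So there are bounded $A$-invariant vector fields $\xi$ and $\eta$ on $\hat{X}$ with
\[
dh(\xi)=1,\quad db(\xi)=0,\quad dh(\eta)=0,\quad db(\eta)=e^{h}.
\]
Denote their flows by $\xi_s$ and $\eta_s$. For a positive integer $n$, put $\Phi^n_s=\xi_{-n}\circ\eta_s\circ\xi_n$ for $0\leq s\leq 1$. This is an $A$-equivariant isotopy starting at the identity, and
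\begin{equation}\label{push}
h\circ\Phi^n_s=h,\qquad b\circ\Phi^n_s=b+se^{h+n},\qquad \operatorname{dist}(x,\Phi^n_s(x))=O(n)
\end{equation}
uniformly in $x$ and $s$.

For a simplex $\sigma$ of $\hat{X}$, let $w(\sigma)$ be the value of $\re b$ at its barycenter. Then $w(a\sigma)=\varphi(a)+w(\sigma)$ for $a$ in $A$. The ring $R/\mathfrak{p}$ is a graded domain, and representatives of the $A$-orbits of simplices form a basis of $C/\mathfrak{p}C$ over it. After clearing denominators, it suffices to show that each cycle $z$ of $C/\mathfrak{p}C$, say of dimension $i$, becomes a boundary over $k(\mathfrak{p})$.

Lift $z$ to a chain $\hat{z}$ in $C$, and let $K$ be the smallest $A$-invariant subcomplex carrying $\hat{z}$. Then $K/A$ is finite and $h$ is bounded on $K$. Take a simplicial approximation of the map $(K/A)\times[0,1]\longrightarrow\hat{X}/A$ induced by $\Phi^n$ and lift it to $\hat{X}$. This gives an $R$-linear chain homotopy from the inclusion $C(K)\longrightarrow C$ to a chain map $f_n$. The homotopy takes values in the subcomplex $K_n$ formed by the closed simplices meeting $\Phi^n(K\times[0,1])$, and $f_n(\sigma)$ is carried by the closed simplices meeting $\Phi^n_1(\sigma)$. Reducing modulo $\mathfrak{p}$, we see that $z$ is homologous in $C(K_n)/\mathfrak{p}C(K_n)$ to the reduction $z_n$ of $f_n(\hat{z})$.

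By~\eqref{push}, there are positive constants $c$ and $c'$, independent of $n$, with the following properties:
\begin{description}
\item[(a)] $K_n$ has at most $cn^{b_1(X)}$ $A$-orbits of simplices. Indeed, $K_n/A$ lies in a ball of radius $O(n)$ in the maximal abelian covering $\hat{X}/A$.
\item[(b)] The values of $w$ on a simplex of $K_n$ and on any of its faces differ by at most $c$. Indeed, $h$ is bounded on $K_n$ independently of $n$, and $|db|=O(e^{h})$.
\item[(c)] $w\leq c$ on the simplices of $\hat{z}$, and $w\geq c'e^{n}-c$ on those of $f_n(\hat{z})$.
\end{description}

Let $\partial_n$ be the matrix over $R/\mathfrak{p}$ of the boundary map of $K_n$ from dimension $i+1$ to dimension $i$, and let $r$ be its rank over $k(\mathfrak{p})$. Suppose that $z$ is not a boundary over $k(\mathfrak{p})$. Then the augmented matrix $(\partial_n\mid z)$ has a nonzero minor $\mu$ of size $r+1$, with rows $\sigma_0,\dots,\sigma_r$ and columns $\sigma'_1,\dots,\sigma'_r,z$. Since $z_n-z$ lies in the column space of $\partial_n$, which has dimension $r$, this minor is unchanged when $z$ is replaced by $z_n$.

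Put $w_0=\sum_{k}w(\sigma'_k)-\sum_{k}w(\sigma_k)$. By (b), the homogeneous components of the $(\sigma,\sigma')$ entry of $\partial_n$ have degree within $c$ of $w(\sigma')-w(\sigma)$. Expanding $\mu$ with the column $z$ and using (c), we find that all its components have degree at most $w_0+(r+1)c$. Expanding it with the column $z_n$, we find that they all have degree at least $w_0+c'e^{n}-(r+1)c$. As $\mu\neq 0$, (a) gives
\[
c'e^{n}\leq 2(r+1)c\leq 2c\,(cn^{b_1(X)}+1).
\]
This is false for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{finite}]
Fix $\mathfrak{p}$ in $\mathcal{P}$ and put $L=L(\mathfrak{p})$. The action of $\Gamma$ on $A$ factors through $Q$. Let $S$ be the stabilizer of $L$ in $Q$, and let $\mathcal{E}$ be the set of characters of $S$ which have an eigenvector in $\Hom_{\mathbb{Q}}(L,\mathbb{C})$. This set is finite, and the values of its elements are eigenvalues of rational matrices.

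We prove (1). Suppose that a nowhere vanishing closed form has zero periods on $S$. The classes vanishing on $S$ form a rational subspace of $H^1(X;\mathbb{R})$, and the classes of nowhere vanishing closed forms form an open cone not containing $0$. As in Tischler's theorem~\cite{Tis}, we obtain a fibration $X\longrightarrow S^1$ inducing a surjection $u\colon Q\longrightarrow\mathbb{Z}$ with $u(S)=0$. Let $\Gamma'$ be the preimage of $\ker u$ in $\Gamma$. Then $\hat{X}$ is $\Gamma'$-equivariantly diffeomorphic to the product of $\mathbb{R}$ and a $\Gamma'$-covering of the compact fiber. By Lemma~\ref{orbits}, the orbit $Q\cdot L\cong Q/S$ consists of finitely many $\Gamma'$-orbits. But $u$ maps $Q/S$ onto $\mathbb{Z}$ and is constant on each $\Gamma'$-orbit, a contradiction.

We prove (2). Let $\chi$ be hyperbolic, and extend $\tau$ linearly to $A\otimes\mathbb{Q}$. If $\tau$ vanished on $L$, then $C\otimes_R k(\mathfrak{p})$ would be acyclic by~\eqref{homog} and Lemma~\ref{cramer}, contrary to Lemma~\ref{support}. So $\tau|_L\neq 0$, and~\eqref{eigen} says that $\tau|_L$ is an eigenvector with character $\chi|_S$.
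\end{proof}

\section{Application of the theory of almost flat manifolds}

In a family, leaf closures may change their dimension and topology, whereas Proposition~\ref{finite} concerns one manifold. The next proposition supplies such a manifold. We use Gromov's theorem~\cite{Gro,BuKa}: for each $k$ there are $\varepsilon_k>0$ and $n_k$ such that a closed Riemannian $k$-manifold with $\operatorname{diam}^2\cdot\max|\mathrm{sec}|\leq\varepsilon_k$ is covered by a nilmanifold with degree at most $n_k$.

\begin{prop}\label{limit}
Let $\{\mathcal{G}^t\}$ be a smooth family of foliations on a closed manifold $P$ with a smooth family of transverse parallelisms. Let $t_n\to t_0$, and let $p_n\colon P\longrightarrow W_n$ be the basic fibration of $\mathcal{G}^{t_n}$. After passing to a subsequence, there are closed submanifolds $Y_n$ of $W_n$ such that
\begin{enumerate}
\item the submanifolds $X_n=p_n^{-1}(Y_n)$ are the images of embeddings of one closed manifold $X$ which converge in the $C^{\infty}$ topology, and
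\item $Y_n$ is covered by a nilmanifold with degree bounded independently of $n$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a smooth family of bundle-like metrics $g^t$ for which the parallelisms are orthonormal. The inner product of the gradients of two basic functions is basic, so $p_n$ is a Riemannian submersion for some metric on $W_n$. Let $d_n(x,y)$ be the distance between $p_n(x)$ and $p_n(y)$. These functions are uniformly Lipschitz, and we pass to a subsequence along which they converge uniformly to a function $d$.

Choose vector fields $Z_1^t,\dots,Z_k^t$, smooth in $t$ near $t_0$, which are foliate for $\mathcal{G}^t$ and span $TP$: take lifts of the parallelism together with fields tangent to the leaves. For $s$ in $\mathbb{R}^k$, let $\psi^t_s$ be the time one map of $\sum s_iZ_i^t$. It preserves $\mathcal{G}^t$, and $s\longmapsto\psi^t_s(x)$ is a submersion on a ball around $0$ which is independent of $x$ and of $t$ near $t_0$.

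Let $\mathcal{O}$ be the algebra of $C^{\infty}$ limits of sequences $(u_n)$, where $u_n$ is a smooth basic function of $\mathcal{G}^{t_n}$. If $d(x,y)>0$, then $\mathcal{O}$ separates $x$ and $y$. To see this, take a smooth probability density $\beta$ supported near $0$ and put
\[
u_n(z)=\int d_n(x,\psi^{t_n}_s(z))\,\beta(s)\,ds.
\]
This function is basic. By the submersion property, the averaging operator has a smooth kernel depending smoothly on $t$. Hence $u_n$ converges in $C^{\infty}$, and the limit is uniformly close to $d(x,\cdot)$ if the support of $\beta$ is small.

The algebra $\mathcal{O}$ is invariant under the maps $\psi^{t_0}_s$, which generate a transitive group. So the common kernel of the differentials of its elements has constant codimension, say $a$. By compactness it is the kernel of the differential of one map with finitely many components in $\mathcal{O}$. Let $X$ be a connected component of a fiber of that map. It is a closed submanifold of codimension $a$ on which all elements of $\mathcal{O}$ are constant. In particular $d=0$ on $X\times X$.

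Choose $u\colon P\longrightarrow\mathbb{R}^a$ with components in $\mathcal{O}$ which is a submersion at one point of $X$. The Gram determinant of the gradients of the components belongs to $\mathcal{O}$, so $u$ is a submersion along $X$. Write $u=\lim u_n$ with $u_n$ basic. By the implicit function theorem, for large $n$ the level set $u_n^{-1}(u(X))$ has a component $X_n$ which is a graph over $X$, and $X_n$ converges to $X$ in $C^{\infty}$. Since $u_n$ is constant on the connected fibers of $p_n$, we have $X_n=p_n^{-1}(Y_n)$ for a closed submanifold $Y_n$. This proves (1).

For the induced metrics, $X_n\longrightarrow Y_n$ is a Riemannian submersion. Any two of its fibers have points at distance at most $\max_{X_n\times X_n}d_n$ in $P$, and this number tends to $0$. As $X_n$ converges smoothly to $X$, intrinsic and ambient distances on $X_n$ are uniformly comparable. So the diameter of $Y_n$ tends to $0$.

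The curvature of $X_n$ is uniformly bounded. The distribution $\ker dp_n$ is invariant under all $\psi^{t_n}_s$, so its value at $\psi^{t_n}_s(x)$ is the image under $d\psi^{t_n}_s$ of its value at $x$. Differentiating at $s=0$, we see that the orthogonal projection onto $\ker dp_n$ has uniformly bounded first derivatives. This bounds the integrability tensor of the horizontal distribution of $X_n\longrightarrow Y_n$. By O'Neill's formula the curvature of $Y_n$ is uniformly bounded, and Gromov's theorem gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{deform}]
Write $[\kappa_b^t]$ for the \'{A}lvarez class of $\mathcal{F}^t$. It is continuous in $t$ by~\cite[Theorem 1]{Noz3}. On any interval where the structure Lie algebras are unimodular, its periods lie in the countable set $\mathbb{L}$ by Theorem~\ref{main}, so it is constant there. This proves the last assertion. The set of taut parameters is closed by continuity. To see that it is open, it now suffices to show that the structure Lie algebras are unimodular near a taut parameter $t_0$.

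Suppose that they fail to be unimodular at parameters $t_n\to t_0$. The foliations $\mathcal{F}^{t_n}$ are not taut, so they satisfy~\eqref{S}. The frame bundles can be identified so that the lifted foliations and their parallelisms form a smooth family on one manifold $P$~\cite[Section 4]{Noz3}. Apply Proposition~\ref{limit}, and then apply Proposition~\ref{decomp} to the nilmanifolds covering the $Y_n$. We obtain connected coverings of $X$ of bounded degree. There are only finitely many such coverings, so we may assume that they are all the same manifold $X'$. By Proposition~\ref{limit}~(1), for large $n$ the natural maps $X'\longrightarrow M$ are homotopic to one map $j$.

Let $S$ and $\mathcal{E}$ be given by Proposition~\ref{finite} for $X'$. Up to sign, the restriction of $j^{*}[\kappa_b^{t_n}]$ to $S$ is a sum of a bounded number of homomorphisms $\log|\chi|$ with $\chi$ in $\mathcal{E}$. So it belongs to a finite set independent of $n$. It is nonzero, because $j^{*}[\kappa_b^{t_n}]$ is represented by a nowhere vanishing closed form. This contradicts $[\kappa_b^{t_n}]\to 0$.
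\end{proof}

\begin{proof}[Proof of Corollary~\ref{free}]
In case (1), $\pi_1(P)$ has no nonabelian free subgroup, since the kernel of $\pi_1(P)\longrightarrow\pi_1(M)$ is cyclic. By the Tits alternative~\cite{Tit}, the monodromy group of $\mathcal{C}$ along $N$ is virtually solvable. It is dense in the connected adjoint group of $\mathfrak{g}$, so $\mathfrak{g}$ is solvable.

In case (2), note first that~\eqref{S} holds when $\dim\mathfrak{g}\leq 4$, since a nonzero Levi factor then leaves a radical of dimension at most $1$. Suppose that $\dim\mathfrak{g}\geq 5$. The algebra $\mathfrak{g}$ is realized by germs of Killing fields on a transversal~\cite{Mol}. Its isotropy algebra has dimension at least $2$, so $q=3$ and the isotropy algebra is $\mathfrak{so}(3)$. Hence $\mathfrak{g}\cong\mathfrak{so}(3)\oplus\mathbb{R}^3$ as an $\mathfrak{so}(3)$-module. This module has no nonzero invariant linear form, so $\mathfrak{g}$ is unimodular. Moreover $\dim\mathfrak{g}=6$ is the codimension of $\mathcal{F}^1$, so $N=P$. Then $\Lambda=0$ gives $[\kappa_b]=0$. Thus in both cases every foliation which is not taut satisfies~\eqref{S}.
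\end{proof}

\section{Examples}

We use Meigniez's theorem~\cite{Mei}: a finitely generated subgroup of a simply connected solvable Lie group $G$ which contains a uniform polycyclic subgroup is the holonomy group of a $G$-Lie foliation on a closed manifold. Here uniform means that the closure is cocompact. For a Lie foliation with holonomy group $\Gamma$, the structure Lie algebra is the Lie algebra of the closure of $\Gamma$, and the monodromy in~\eqref{det} is the adjoint action of $\Gamma$ on it. We fix $\varepsilon=\frac{3+\sqrt{5}}{2}$ and a transcendental number $t>1$.

\subsection{Lie foliations modeled on the affine group}

Let $\GA$ be the group of orientation preserving affine maps of $\mathbb{R}$. The subgroup generated by $x\mapsto x+1$, $x\mapsto\varepsilon x$ and $x\mapsto tx$ is dense and contains the uniform polycyclic group $\mathbb{Z}[\varepsilon]\rtimes\langle\varepsilon\rangle$. So it is the holonomy group of a foliation whose group of periods is
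\[
\Lambda=\mathbb{Z}\log\varepsilon+\mathbb{Z}\log t.
\]
Thus the term $\mathbb{Q}\Lambda$ is needed in Theorem~\ref{main}~(1), and the group $\Lambda\cap\mathbb{L}$ in (2) can be cyclic.

In the other direction, the ratio character of any $\GA$-Lie foliation is hyperbolic, and its logarithm is represented by the nowhere vanishing form $dh$. By Proposition~\ref{finite}, \emph{the holonomy group of a $\GA$-Lie foliation on a closed manifold contains a homothety with algebraic ratio different from $1$}. This excludes, for instance, the group generated by $x\mapsto x+1$, $x\mapsto tx$ and $x\mapsto(1+t)x$.

By Corollary~\ref{free}, a $\GA$-Lie foliation on a closed manifold, which is never taut, cannot be deformed through Riemannian foliations into an $\mathbb{R}^2$-Lie foliation, which is always taut. This was shown in~\cite{Noz3} for manifolds of dimension at most $4$ and left open there in higher dimensions.

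\subsection{Foliations whose structure group is $\Sol$}

Write $\GA\times\GA=\mathbb{R}^2\rtimes\mathbb{R}_{>0}^2$, and let $\Sol$ be the unimodular subgroup on which the product of the two ratios is $1$. Put
\[
\Gamma_0=\mathbb{Z}[\varepsilon,t,t^{-1}]^2\rtimes\big\langle(\varepsilon,\varepsilon^{-1}),(t,t^{-1})\big\rangle .
\]
This is a finitely generated dense subgroup of $\Sol$. It is not polycyclic, since its translation subgroup has infinite rank. For $u=\varepsilon$ or $u=t$, let $\Gamma_u$ be generated by $\Gamma_0$ and the element $(u,1)$ of $\mathbb{R}_{>0}^2$, which normalizes $\Gamma_0$. The closure of $\Gamma_u$ is $\Sol\rtimes\mathbb{Z}$. A $(\GA\times\GA)$-Lie foliation with holonomy group $\Gamma_u$ therefore has a unimodular solvable structure Lie algebra, and its periods form the group $\mathbb{Z}\log u$.

The group $\Gamma_{\varepsilon}$ contains $\mathbb{Z}[\varepsilon]^2\rtimes\langle(\varepsilon,1),(1,\varepsilon)\rangle$, so such a foliation exists for $u=\varepsilon$. It is not taut, and the holonomy group on its leaf closures is $\Gamma_0$. It is covered by Theorem~\ref{main} but not by the theorems of~\cite{Noz1,Noz2}.

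For $u=t$, Theorem~\ref{main} shows that no such foliation exists on a closed manifold. However, $\Gamma_0$ itself is the holonomy group of a $\Sol$-Lie foliation on a closed manifold by Meigniez's theorem. Conjugation by $(t,1)$ is an automorphism of $\Sol$ which preserves $\Gamma_0$ and has the transcendental determinant $t$. Hence the algebraicity of determinants of automorphisms preserving the holonomy group, on which~\cite{Noz1,Noz2} rest, fails in the setting of Theorem~\ref{main}.

\end{document}
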